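# Sharp rates for adapted functional quantization of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Yuan approximate a diffusion, in relaxed adapted Wasserstein distance of order $p$, by laws supported on $M$ paths. Under Osgood stability with exponent $\beta$ they obtain the rate $(\log M)^{-\min\{1/2,\beta/(\beta+4p-2)\}}$. We replace $4p-2$ by $\max\{2,p\}$ and prove that the new exponent is optimal for every $p\ge1$, every $\beta>0$ and every dimension $d\ge2$. We also determine the worst-case rate for a general class of Osgood moduli. Without any stability assumption, we prove that the error is $O(1/\log^*M)$, where $\log^*$ is the inverse tower function. A planar diffusion with smooth bounded coefficients attains this rate.

## 1. Introduction

### Setting

Processes are indexed by $[0,1]$, and $\mathcal F^X$ is the completed right-continuous natural filtration of $X$. We write $\|x\|$ for the supremum norm of a path and $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$.

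Following [BBPSZ], a coupling $(X,Y)$ is *$\varepsilon$-bicausal* if, for every $t$, the fields $\mathcal F^Y_t$ and $\mathcal F^X_1$ are conditionally independent given $\mathcal F^X_{(t+\varepsilon)\wedge1}$, and the same holds with $X$ and $Y$ exchanged. The adapted quantization error of [HY] is
$$
e_{M,p}(X)=\inf\{\varepsilon+\|X-Y\|_p\},\qquad p\ge1.
$$
The infimum is over $\varepsilon\ge0$ and $\varepsilon$-bicausal couplings in which $Y$ is supported on at most $M$ continuous paths.

Let $dX_t=b(t,X_t)dt+\sigma(t,X_t)dB_t$ in $\mathbb R^d$, with deterministic $X_0=x_0$. We use the assumptions of [HY].

**(A)** The coefficients are continuous and $|b|+|\sigma|\le K(1+|x|)$. Strong existence and pathwise uniqueness hold from every starting pair $(s,x)$.

**(O)** There are continuous $\ell,\kappa\ge0$ and an increasing concave $\rho$, with $\rho(0)=0$, $\rho>0$ elsewhere and $\int_{0+}du/\rho(u)=\infty$, such that
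$$
2\langle x-y,b(t,x)-b(t,y)\rangle+|\sigma(t,x)-\sigma(t,y)|^2\le \ell(t)|x-y|^2+\kappa(t)\rho(|x-y|^2).
$$
Matrices carry the Hilbert–Schmidt norm. Put $\Phi(a)=z(1)$, where $z'=\ell z+\kappa\rho(z)$ and $z(0)=a$.

**(F$_\beta$)** $\Phi(a)=O((\log(1/a))^{-\beta})$ as $a\downarrow0$.

### Previous results

The ordinary quantization error is of order $(\log M)^{-1/2}$ for Brownian motion [DS], and at most of this order for general Itô processes [HY2]. Scenario-tree bounds in discrete time, under Lipschitz conditions on the kernels, are given in [PP2].

For $e_{M,p}$, the best results I know are those of He and Yuan [HY]. They obtain the rate $(\log M)^{-1/2}$ in dimension one under (A). In higher dimensions they prove the following.

1. Under (A), (O) and (F$_\beta$), $e_{M,p}\le C(\log M)^{-\eta_p}$ with $\eta_p=\min\{1/2,\beta/(\beta+4p-2)\}$.
2. An example satisfying these assumptions, in dimension $\lceil4/\beta^2\rceil+2$, has $e_{M,1}\ge c(\log M)^{-\beta/2-\beta^2/2}$. This matches $\eta_1$ to first order as $\beta\downarrow0$.
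3. Under (A) alone, $e_{M,1}$ can decay more slowly than every negative power of $\log M$. No upper bound is given in this case.

### New results

**Theorem 1 (the optimal exponent).** Let $d\ge2$, $p\ge1$, $\beta>0$, and
$$
\theta=\min\Big\{\frac12,\ \frac{\beta}{\beta+\max\{2,p\}}\Big\}.
$$
Under (A), (O) and (F$_\beta$), for large $M$,
$$
e_{M,p}(X)\le C(\log M)^{-\theta}H(M),
$$
where, for a suitable constant $\gamma$,
$$
H(M)=\begin{cases}
(\log\log M)^{1/(\beta+2)}&\text{if }p=2,\ \beta\le2,\\
\exp(\gamma\sqrt{\log\log M})&\text{if }p>2,\ \beta\le p,\text{ and unbounded coefficients are allowed},\\
1&\text{otherwise.}
\end{cases}
$$
Each bound is sharp. For suitable fixed $K,\ell,\kappa,\rho$ satisfying (F$_\beta$), the supremum of $e_{M,p}$ over the corresponding class is at least $c(\log M)^{-\theta}H(M)$, with a smaller $\gamma>0$ in the second case. Moreover, there is a single diffusion with bounded coefficients satisfying the assumptions for which
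$$
e_{M,p}(X)=(\log M)^{-\theta}(\log\log M)^{O(1)}.
$$

We have $\theta>\eta_p$ whenever $p>1$ and $\eta_p<1/2$. For example, at $p=\beta=2$ the exponent rises from $1/4$ to $1/2$. At $p=1$, the theorem shows that the exponent of [HY] is optimal for every $\beta$, already in the plane.

Put $T_0=1$, $T_{i+1}=2^{T_i}$ and $\log^*M=\min\{i:T_i\ge M\}$.

**Theorem 2 (no stability assumption).** Under (A) alone, $e_{M,p}(X)\le C/\log^*M$ for every $d$ and $p$. There is a planar diffusion with smooth bounded coefficients such that $e_{M,p}(X)\asymp1/\log^*M$ for every $p\ge1$.

Theorem 1 follows from a result for general moduli. For $0<a\le1$ set
$$
\psi_p(a)=\begin{cases}a^{1/2},&p<2,\\ (a\log(e/a))^{1/2},&p=2,\\ a^{1/p},&p>2,\end{cases}
\qquad \psi_{p,\gamma}(a)=a^{1/p}e^{\gamma\sqrt{\log(1/a)}}.
$$
Extend these functions by $1$ on $[1,\infty)$. For any one of them, $\psi$, define
$$
r_\psi(M)=\min\Big\{\frac1{\log^*M},\ \inf_{\epsilon\ge(\log M)^{-1/2}}\big[\epsilon+\psi(\Phi(M^{-\epsilon}))\big]\Big\}.
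$$

**Theorem 3 (general moduli).**

(a) Assume (A) and (O). Take $\psi=\psi_p$ if $p\le2$ or if $|b|+|\sigma|\le K$. Otherwise take $\psi=\psi_{p,\gamma}$ with $\gamma$ large. Then $e_{M,p}(X)\le Cr_\psi(M)$ for $M\ge3$. The constants $C,\gamma$ depend only on $p,K,x_0$ and the dimensions.

(b) Let $d\ge2$. Let $\rho$ be any modulus as in (O) for which $\rho(u)/\sqrt u$ is nondecreasing. Let $\kappa$ be supported in $[1/2,3/4]$, and let $\ell$ and $K$ be sufficiently large constants. Let $\mathcal D$ be the class of diffusions started at $0$, driven by a scalar Brownian motion, that satisfy (A) and (O) with these data. Let $\mathcal D_b$ be the subclass with $|b|+|\sigma|\le K$. For large $M$,
$$
\sup_{X\in\mathcal D_b}e_{M,p}(X)\ge c\,r_{\psi_p}(M).
$$
If $p>2$, then also $\sup_{X\in\mathcal D}e_{M,p}(X)\ge c\,r_{\psi_{p,\gamma}}(M)$ with $\gamma=(p-2)/(3p)$.

(c) In the setting of (b), for each $p$ there is one $X\in\mathcal D_b$ such that $e_{M,p}(X)\ge c\,r_{\psi_p}(M)(\log\log M)^{-2/p}$ for all large $M$.

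### Methods and conventions

The upper bound under (O) follows the block construction of [HY]. The gain comes from integrating their weak-type estimate directly instead of interpolating from $L^1$.

The universal upper bound discretizes iterated conditional laws. These objects go back to Vershik's tower of measures [V] and to Hoover and Keisler [HK]; see also [PP, BBP].

The main new ingredient is the lower bound. The argument in [HY] counts conditional laws at one time. We show instead that an accurate approximation must encode the *whole trajectory* of a Markov chain, even if only one final bit of that chain is visible at the required accuracy. We run such a chain at a microscopic scale inside a Lipschitz planar diffusion, and then amplify the final bit.

Let $\Phi_0$ be the flow $\Phi$ with $\ell=0$. Concavity gives $\rho(Au)\le A\rho(u)$ for $A\ge1$. By ODE comparison, and by inspection of $\psi$,
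$$
\Phi(Aa)\le A\Phi(a),\qquad \Phi_0\le\Phi\le e^{\int\ell}\Phi_0,\qquad \psi(a)\le C_A\psi(a')\ \text{ if }a\le Aa'. \tag{1}
$$
We use these facts freely. Total variation distance, TV, takes values in $[0,1]$. BDG stands for the Burkholder–Davis–Gundy inequality.

## 2. The universal upper bound

In Sections 2 and 3, $t_j=j/n$. The following lemma is a form of [HY, Lemma 4.1].

**Lemma 4.** Let $\mathcal H_1,\dots,\mathcal H_n$ be $\sigma$-fields. Suppose that, for $W=X$ and for $W=Y$, the prefix $W_{[0,t_j]}$ is $\mathcal H_j$-measurable and $\mathcal L(W\mid\mathcal H_j)=\mathcal L(W\mid W_{[0,t_j]})$. Then $(X,Y)$ is $1/n$-bicausal.

*Proof.* For $t\in[t_{j-1},t_j)$ we have $\mathcal F_t^Y\subset\mathcal H_j$ up to null sets. The field $\mathcal H_j$ is conditionally independent of $X$ given $X_{[0,t_j]}$. This remains true given any field between $\sigma(X_{[0,t_j]})$ and $\mathcal F_1^X$, in particular given $\mathcal F^X_{(t+1/n)\wedge1}$. The other direction is symmetric. ∎

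*Proof of the upper bound in Theorem 2.* Let $n$ be large. At the times $i/n^3$, round $X$ to a nearest point of $n^{-1}\mathbb Z^d\cap[-n,n]^d$. Interpolate linearly to obtain $\bar X$.

For $q\ge6$, BDG bounds the $q$th moment of the largest oscillation of $X$ on these intervals by $Cn^3n^{-3q/2}\le Cn^{-q}$. Also $(\|X\|-n)_+\le\|X\|^2/n$. Hence $\|X-\bar X\|_p\le C/n$.

*Types.* Let $\mathcal X_j=\sigma(X_{[0,t_j]})$. We define finitely valued $\mathcal X_j$-measurable variables $\Theta_j$ backwards, starting with $\Theta_n=\bar X$. Write $\mathcal T_j$ for the set of values that $\Theta_j$ takes with positive probability.

Put $D_j=\lceil n^{2p+1}\rceil|\mathcal T_{j+1}|$. Round the entries of $\mathcal L(\Theta_{j+1}\mid\mathcal X_j)$ down to multiples of $1/D_j$, and give the lost mass to the first entry that was largest before rounding. The resulting vector $\lambda_j$ is within $n^{-2p-1}$ of the original in TV. Set
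$$
\Theta_j=(\bar X_{[0,t_j]},\lambda_j).
$$
If $(x,\lambda)\in\mathcal T_j$, then $\lambda$ charges only types whose path extends $x$.

*Coupling.* Let $\xi_1,\dots,\xi_n$ be independent uniform variables, independent of $X$, and put $\mathcal H_j=\mathcal X_j\vee\sigma(\xi_1,\dots,\xi_j)$. Start with the deterministic value $\Theta'_0=\Theta_0$. Given $\Theta'_j=(x,\lambda)$, use $\Theta_{j+1}$ and $\xi_{j+1}$ to choose $\Theta'_{j+1}$ so that, conditionally on $\mathcal H_j$, the pair $(\Theta_{j+1},\Theta'_{j+1})$ is a maximal coupling of $\mathcal L(\Theta_{j+1}\mid\mathcal X_j)$ and $\lambda$. Then $\Theta'$ is a Markov chain with respect to $(\mathcal H_j)$, and $\mathbb P(\Theta'\ne\Theta)\le n^{-2p}$.

To obtain $Y$, start from the polygonal path $\Theta'_n$. On each interval $[t_{j-1},t_{j-1}+n^{-3}]$, add to its first coordinate a tent whose height, at most $1/n$, encodes $\Theta'_j$. Then $Y_{[0,t_j]}$ and $(\Theta'_1,\dots,\Theta'_j)$ determine each other, so Lemma 4 applies. Moreover,
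$$
\|X-Y\|_p\le C/n+Cn\,\mathbb P(\Theta'\ne\Theta)^{1/p}\le C/n.
$$

*Counting.* For large $n$, both $\lceil n^{2p+1}\rceil$ and the number of values of $\bar X$ are at most $T_n$. If $|\mathcal T_{j+1}|\le x$ with $x\ge T_n$, then
$$
|\mathcal T_j|\le x(x^2+1)^x\le2^{2^x}.
$$
Thus $|\mathcal T_j|\le T_{3n}$ for all $j$, and $Y$ takes at most $T_{3n}^n\le T_{3n+1}$ values. Choose $n=\lfloor(\log^*M-2)/3\rfloor$. For bounded $M$, take $Y=0$. ∎

## 3. The upper bound under Osgood stability

Throughout this section, assume (A) and (O), and let $\psi$ be as in Theorem 3(a).

**Lemma 5.** Let $0<a\le1$. Let $Z$ be càdlàg and adapted to a filtration for which $B$ is Brownian. Suppose that $Z_0=x_0$, that $Z$ solves the equation between the times $t_j$, and that its jumps at these times have size at most $a/n$. Then
$$
\|X-Z\|_p\le C\psi(\Phi(a)).
$$

*Proof.* Put $D=X-Z$. By Itô's formula, $\log(1+|Z|^2)$ has bounded drift, bounded diffusion coefficient and total jump variation at most $1$. The same holds for $X$. The exponential martingale inequality therefore gives
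$$
\mathbb E\|Z\|^q+\mathbb E\|D\|^q\le e^{Cq^2},\qquad q\ge1. \tag{2}
$$

The next step is as in [HY, Lemma 4.5]. The jumps add at most $2a\|D\|+a^2$ to $|D|^2$. For a stopping time $\tau\le1$, Itô's formula, (O) and Jensen's inequality show that $y(t)=\mathbb E|D_{t\wedge\tau}|^2$ satisfies
$$
y(t)\le Ca+\int_0^t(\ell y+\kappa\rho(y))\,ds.
$$
Hence $\mathbb E|D_\tau|^2\le\phi:=\Phi(Ca)$. With $\tau_v=\inf\{t:|D_t|>v\}\wedge1$, we get
$$
\mathbb P(\|D\|>v)\le\mathbb P(|D_{\tau_v}|\ge v)\le\phi/v^2. \tag{3}
$$
By (1) and (2), we may assume $\phi<1$.

*Case $p<2$.* Integrating $pv^{p-1}\min\{1,\phi/v^2\}$ gives $\mathbb E\|D\|^p\le C\phi^{p/2}$.

*Case $p=2$.* Use the trivial bound below $\phi^{1/2}$, (3) on $[\phi^{1/2},\phi^{-1/2}]$, and the fourth moment beyond. This gives $\mathbb E\|D\|^2\le C\phi\log(e/\phi)$.

*Case $p>2$.* By (3),
$$
\mathbb E[\|D\|^p;\|D\|\le R]\le C\phi R^{p-2}. \tag{4}
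$$
Suppose first that the coefficients are bounded. Since $|D|\le2$ up to time $\tau_1$, conditional BDG bounds the conditional expectation of $\|D\|^p$ at time $\tau_1$ by a constant. Thus
$$
\mathbb E[\|D\|^p;\|D\|>1]\le C\,\mathbb P(|D_{\tau_1}|\ge1)\le C\phi,
$$
and we take $R=1$ in (4).

In general, put $s=\sqrt{\log(e/\phi)}\ge1$ and $R=e^{As}$. For a large constant $A$, (2) with $q=p+s$ gives
$$
\mathbb E[\|D\|^p;\|D\|>R]\le R^{-s}e^{C(p+s)^2}\le e^{-s^2}\le\phi.
$$
Together with (4), this yields $\mathbb E\|D\|^p\le C\phi e^{A(p-2)s}$. ∎

The next lemma uses the adaptive dyadic coding of [HY2]. We give a short proof of the version we need. Let $X^{t_j,y}$ be the solution on $[t_j,t_{j+1}]$ started at $y$.

**Lemma 6.** For all $n,j,y$ there is a set $\mathcal A_{j,y}$ of at most $e^{Cn}$ continuous paths on $[t_j,t_{j+1}]$ such that, for every $q$,
$$
\mathbb P\big(\operatorname{dist}(X^{t_j,y},\mathcal A_{j,y})>C(1+|y|)/n\big)\le C_qn^{-q}.
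$$

*Proof.* Let $W$ be $(X^{t_j,y}-y)/(1+|y|)$, stopped when its norm reaches $1$. Its coefficients are bounded by $2K$. By BDG, stopping occurs with probability at most $C_qn^{-q}$.

For $i\ge0$, divide the block into $n2^i$ equal intervals. Call an interval *rough* if $W$ oscillates by more than $A/n$ on it, and let $R_i$ count the rough intervals. For a large constant $A$, the fourth-moment BDG inequality shows that each interval is rough with conditional probability at most $4^{-i}$, given the past. Hence
$$
\mathbb ER_i\le n2^{-i},\qquad \mathbb Ee^{R_i}\le\exp(2n2^{-i}).
$$
Outside an event of probability at most $(\sqrt n+1)e^{-\sqrt n}+2n2^{-\sqrt n}$, we therefore have $R_i\le2n2^{-i}+\sqrt n$ for $i\le\sqrt n$, and $R_i=0$ for $i>\sqrt n$. In that case $\sum_iR_i\le6n$.

Starting from the $n$ coarsest intervals, bisect rough intervals until none remain. The partition has at most $7n$ intervals. It is described by a binary forest with at most $13n$ nodes, so there are at most $e^{Cn}$ possible partitions.

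Round $W$ at the partition points to $(A/n)\mathbb Z^d$. Each rounded increment has at most $5^d$ possible values, and the linear interpolation is within $C/n$ of $W$. Undoing the normalization gives $\mathcal A_{j,y}$. ∎

*Proof of Theorem 3(a).* Fix $0<a\le1$ and a large $n$. Let $[z]$ denote rounding to the lattice $\frac a{n\sqrt d}\mathbb Z^d$. Let $Z$ be as in Lemma 5, with $Z_{t_j}=[Z_{t_j-}]$ for $j\ge1$.

Define $Y$ recursively, starting at $x_0$. Given $Y_{t_j}=y$, let $\xi=X^{t_j,y}$, driven by $B$. Call the block *good* if $\|\xi\|\le n$ and $\xi$ is within $C(1+|y|)/n$ of $\mathcal A_{j,y}$.

- On a good block, let $Y$ be a nearest element of $\mathcal A_{j,y}$, corrected by an affine function so that its endpoints are $y$ and $[\xi_{t_{j+1}}]$.
- On a bad block, keep $Y$ constant.

Each block of $Y$ is a function of its starting point and the Brownian increments in that block. Lemma 4 thus applies with the Brownian filtration. Each prefix has at most $1+e^{Cn}(Cn^2/a)^d$ continuations, so
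$$
\log|\operatorname{supp}\mathcal L(Y)|\le C_1n(n+\log(1/a)). \tag{5}
$$

Up to and including the first bad block, $\xi$ agrees with $Z$ before rounding. By (2) and Lemma 6, some block is bad with probability at most $Cn^{-4p}$. Since $\|Y\|\le Cn$, this event contributes at most $C/n$ to $\|X-Y\|_p$, by Cauchy–Schwarz. If all blocks are good, then $\|Y-Z\|\le C(1+\|Z\|)/n$. Lemma 5 now gives
$$
1/n+\|X-Y\|_p\le C\big(1/n+\psi(\Phi(a))\big).
$$

Given $\epsilon\ge(\log M)^{-1/2}$, take $a=M^{-\epsilon}$ and $n=\lfloor c/\epsilon\rfloor$. For a small constant $c$, the right side of (5) is at most $\log M$. Hence
$$
e_{M,p}\le C[\epsilon+\psi(\Phi(M^{-\epsilon}))].
$$
If this $n$ is not large, then $\epsilon$ is bounded below and $Y=0$ gives the same inequality. Combining this with Section 2 completes the proof. ∎

*Remark.* The proof of [HY, Theorem 3.2(ii)] controls endpoint errors only through their Lemma 4.5. Substituting Lemma 5 replaces their term $(\log L)^{-\beta/(4p-2)}$ by $\psi((\log L)^{-\beta})$. Their recursive sampling algorithm therefore also attains the rates of Theorem 1.

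## 4. A lower bound from Markov chains

Let $E_0,\dots,E_J$ be finite sets, with $0\in E_0$ and $E_J=\{0,1\}$. Let $P_j$ be a kernel from $E_j$ to $E_{j+1}$, and let $\tau_j\in(0,1]$ satisfy
$$
\mathrm{TV}(P_j(s),P_j(s'))\ge\tau_j\qquad(s\ne s').
$$
Suppose that the chain started at $0$ gives each trajectory probability at most $\pi_*$. The symbol $\dagger$ will mark a failure to simulate the chain.

**Lemma 7.** Let $X$ be a continuous process with $\|X\|_p<\infty$. Let $h>0$ and $0\le s_0<\dots<s_J\le1-2h$. Let $S_j$ be $\mathcal F^X_{s_j}$-measurable, with values in $E_j\cup\{\dagger\}$. Suppose that $\eta\le1/(4J)$, that $4\eta<\min_j\tau_j$, and that:

(i) $\mathbb P(S_0=0)\ge w$.

(ii) On $\{S_j\ne\dagger\}$, the law $\mathcal L(S_{j+1}\mid\mathcal F^X_{s_j+2h})$ is within $\eta$ of $P_j(S_j)$ in TV.

(iii) There are $\Gamma>0$ and a $1$-Lipschitz path functional $F\ge0$ such that $F(X)=0$ on $\{S_J=0\}$, and $\mathbb E[F(X)^p\mid\mathcal F^X_{s_J+2h}]\ge\Gamma^p$ on $\{S_J=1\}$.

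Then, for $M\le1/(4\pi_*)$,
$$
e_{M,p}(X)\ge\min\Big\{h,\ \frac\Gamma4\Big(w\prod_{j<J}(\tau_j-4\eta)\Big)^{1/p}\Big\}.
$$

*Proof.* A delay larger than $h$ already costs $h$, and a coupling with a smaller delay is also $h$-bicausal. So consider an $h$-bicausal coupling in which $Y$ takes at most $M$ values.

Let $A_j$ be the atom of the finite field $\mathcal F^Y_{s_j+h}$ that contains $Y$. Put
$$
\mathcal H_j=\mathcal F^X_{s_j}\vee\mathcal F^Y_{s_j+h},\qquad m_j=\mathbb E\big[|F(X)-F(Y)|^p\,\big|\,\mathcal H_j\big].
$$
The two causality conditions give
$$
\mathcal L(Y\mid\mathcal H_j)=\mathcal L(Y\mid A_j),\qquad
\mathcal L(X\mid\mathcal F^X_{s_j+2h}\vee\mathcal H_j)=\mathcal L(X\mid\mathcal F^X_{s_j+2h}).
$$
By the second identity and averaging, (ii) and (iii) remain true with conditioning on $\mathcal H_j$ and $\mathcal H_J$, respectively.

For $s\in E_j$, let $g_j(s,a)$ be the essential infimum of $m_j$ on $\{S_j=s,A_j=a\}$. Its value is $+\infty$ if this event is null. Set $g_j(\dagger,a)=0$. Then $m_j\ge g_j(S_j,A_j)$ almost surely.

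Define $c_J=2^{1-p}\Gamma^p$ and $c_j=(\tau_j-4\eta)c_{j+1}$. We claim that
$$
g_j(s,a)+g_j(s',a)\ge c_j\qquad\text{for distinct }s,s'\in E_j. \tag{6}
$$

For $j=J$, put $y=\mathbb E[F(Y)^p\mid A_J=a]^{1/p}$. Then $g_J(0,a)\ge y^p$, and Minkowski's inequality gives $g_J(1,a)\ge(\Gamma-y)_+^p$. The sum is at least $c_J$.

Assume (6) at time $j+1$. Let $\mu_\omega$ be the conditional law of $(S_{j+1},A_{j+1})$ given $\mathcal H_j$. Since $m$ is a martingale,
$$
m_j(\omega)\ge\int g_{j+1}\,d\mu_\omega
$$
for almost every $\omega$. Outside a fixed null set, take $\omega\in\{S_j=s,A_j=a\}$ and $\omega'\in\{S_j=s',A_j=a\}$.

The laws $\mu_\omega$ and $\mu_{\omega'}$ have the same second marginal. Glue them along it to obtain a triple $(S,S',A)$. By (ii), $S\ne S'$ with probability at least $\tau_j-2\eta$, and each of $S,S'$ equals $\dagger$ with probability at most $\eta$. Therefore
$$
m_j(\omega)+m_j(\omega')\ge\mathbb E[g_{j+1}(S,A)+g_{j+1}(S',A)]\ge(\tau_j-4\eta)c_{j+1}.
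$$
This proves (6).

Since $c_j\ge c_0$, for each $j$ and $a$ at most one $s\in E_j$ has $g_j(s,a)<c_0/2$. Consequently, on the event that $\max_jm_j<c_0/2$ and no $S_j$ equals $\dagger$, the trajectory $(S_0,\dots,S_J)$ is determined by $Y$. It then belongs to a deterministic set $\mathcal S$ with at most $M$ elements.

By (ii) and successive maximal couplings, the law of $(S_j)$ given $S_0=0$ is within $J\eta\le1/4$ in TV of the law of the Markov chain. The chain lies in $\mathcal S$ with probability at most $M\pi_*\le1/4$. So, with probability at least $w/2$, the trajectory avoids $\dagger$ and lies outside $\mathcal S$. Doob's inequality yields
$$
\|X-Y\|_p^p\ge\mathbb Em_J\ge\frac{c_0}2\,\mathbb P\big(\max_jm_j\ge c_0/2\big)\ge\frac{c_0w}4 .
$$
This implies the stated bound. ∎

## 5. A chain inside a Lipschitz planar diffusion

Call a pair of integers $(n,N)$ *admissible* if
$$
n\ge n_0,\qquad \log^*N\le n\le\log_2N,
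$$
where $n_0$ is a large absolute constant. All constants in this section are absolute.

### 5.1 The chain

Put $L=\log^*N$ and $J=n+L-1\le2n$. Let $E_j=\{0,\dots,Q_j-1\}$, where
$$
Q_j=N^4\quad(j\le n),\qquad Q_{n+i}=T_{L-i}^4\quad(1\le i\le L-2),\qquad Q_J=2.
$$
The kernel $P_j(s)$ is the law of $G_j(s,\zeta)$, where $\zeta$ is uniform on $\{0,\dots,q_j-1\}$. There are three kinds of step.

**Random walk steps, $j<n$.** Take $q_j=N$ and
$$
G_j(s,\zeta)=s+a_\zeta\bmod N^4,\qquad a_\zeta=\zeta+2N\zeta^2<2N^3.
$$
The $a_\zeta$ form a Sidon set. Indeed, the residue of $a_\zeta-a_{\zeta'}$ modulo $N^4$ determines this integer. Reducing modulo $2N$ then gives $\zeta-\zeta'$, and hence $\zeta^2-\zeta'^2$. If $\zeta\ne\zeta'$, these determine the pair. Distinct translates of the set thus share at most one point, and we may take $\tau_j=1-1/N$.

**Compression steps, $j=n+i-1$ with $1\le i\le L-2$.** Put $k=T_{L-i}\ge4$ and $q_j=k^2$, a power of two. Since $Q_j\le16^k\le q_j^k$, we can assign to the states $s\in E_j$ distinct polynomials $f_s$ of degree less than $k$ over $\mathbb F_{q_j}$. View $\zeta$ as an element of this field, identify $E_{j+1}$ with $\mathbb F_{q_j}^2$, and set
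$$
G_j(s,\zeta)=(\zeta,f_s(\zeta)).
$$
Distinct polynomials agree at fewer than $k$ points, so we may take $\tau_j=1-1/k$. This is the familiar use of Reed–Solomon codes for identification in the sense of [AD].

**The last step, $j=J-1$.** Here $Q_j=256$. Take $q_j=256$, $G_j(s,\zeta)=\mathbf 1_{\{\zeta<s\}}$ and $\tau_j=1/256$.

Always $q_j\le N^2$. The random walk steps allow $\pi_*=N^{-n}$. Since $\sum_{i\ge2}1/T_i<1/3$ and $J\le2\log_2N$, we have
$$
\prod_{j<J}(\tau_j-20/N)\ge c>0. \tag{7}
$$

We will store the state at time $j$ at the spatial scale $\delta_j$, where
$$
\delta_j=N^{-11}\quad(j\le n),\qquad \delta_{j+1}=\frac{\delta_j}{nQ_{j+1}}\quad(j\ge n).
$$
By induction, $\prod_{i\le L-1}T_i\le T_{L-1}^2\le N^2$. Also $2n^L\le2(\log_2N)^{\log^*N}\le N$ when $n_0$ is large. Hence
$$
\delta_J\ge N^{-20}. \tag{8}
$$

### 5.2 The diffusion up to time $3/8$

A *design* is a finite or countable family of *levels* $(n_k,N_k,I_k)$ such that:

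- each pair $(n_k,N_k)$ is admissible, and $N_k\to\infty$ if the family is infinite;
- the $I_k\subset(1,\infty)$ are disjoint open intervals with $1/N_k\le|I_k|\le1$.

Let $v_k$ be the centre of $I_k$, and let $w_k$ be the standard Gaussian measure of its middle half. Choose $\chi_k\in C_c^\infty(I_k)$ with values in $[0,1]$, equal to $1$ on the middle half, and with $|\chi_k'|\le C/|I_k|$.

For each time interval $I$, rescale a fixed bump to obtain $\alpha_I\ge0$, compactly supported in the interior of $I$, with $\int\alpha_I=1$, $\alpha_I\le C/|I|$ and $\sqrt{\alpha_I}$ smooth. To *run* an autonomous equation with coefficients $(b,\sigma)$ on $I$ means to use the coefficients $(\alpha_Ib,\sqrt{\alpha_I}\sigma)$. This is a deterministic time change of that equation over one unit of time. Unspecified coefficients are zero.

The diffusion $X=(U,V)$ starts at $(0,0)$ and is driven by a scalar Brownian motion. The coordinate $U$ supplies randomness and $V$ stores the state.

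**Selecting a level.** On $[0,1/16]$ run $dU=dV=dB$. On $[1/16,1/8]$ run
$$
dV=\sum_k\chi_k(U)(v_k-U)\,dt.
$$
With probability at least $w_k$, we then have $V_{1/8}=v_k$ and $|U_{1/8}-v_k|\le1$.

**Running the chain.** Fix a level and suppress the index $k$, except in $v_k$. Put $h=1/(20J)$ and $s_j=1/8+5jh$, so that $s_J=3/8$.

Choose smooth, $1$-periodic, $CN^3$-Lipschitz functions $\varphi_{j,\zeta}$ with values in $[0,1]$. On $[0,1]$, the function $\varphi_{j,\zeta}$ vanishes outside $(\zeta/q_j,(\zeta+1)/q_j)$. It equals $1$ on the *plateau*, the set of points of that interval at distance at least $N^{-3}$ from its ends.

For $j<n$, let $\Delta_{j,\zeta}$ be the constant function $\delta_ja_\zeta$. For $j\ge n$, choose a smooth $(C/n)$-Lipschitz function $\Delta_{j,\zeta}:\mathbb R\to[0,\delta_j/n]$ such that
$$
\Delta_{j,\zeta}=\delta_{j+1}G_j(i\bmod Q_j,\zeta)\quad\text{on }v_k+\delta_j[i,i+\tfrac12],\qquad i\in\mathbb Z.
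$$
In both cases $0\le\Delta_{j,\zeta}\le N^{-7}$. For $0\le j<J$, run
$$
\begin{aligned}
dU&=N^{-2}\chi(V)\,dB&&\text{on }[s_j+3h,s_j+4h],\\
dV&=\chi(V)\sum_\zeta\varphi_{j,\zeta}(N^3U)\Delta_{j,\zeta}(V)\,dt&&\text{on }[s_j+4h,s_{j+1}].
\end{aligned}
$$

The time factors $\alpha_I$ are at most $Cn$, so these coefficients are bounded by $C/N$. Their spatial Lipschitz constants are at most $C\sqrt n/N$ and $Cn(N^{-6}+N^{-1}+n^{-1})$, respectively, and hence at most $C$.

Finally, add the coefficients of all levels. They are supported in the disjoint strips $\mathbb R\times I_k$, and $N_k\to\infty$. The resulting coefficients on $[0,3/8]$ are therefore continuous, bounded and Lipschitz in space, with constants independent of the design.

For the fixed level, define
$$
S_j=(V_{s_j}-v_k)/\delta_j\bmod Q_j
$$
provided that
$$
V_{s_j}-v_k\in\delta_j\mathbb Z\cap[0,jN^{-7}],\qquad |U_{s_j}-v_k|\le1+j/J.
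$$
Otherwise set $S_j=\dagger$.

**Proposition 8.** Continue $X$ to $[0,1]$ as a diffusion satisfying (A). Then, for large $M$,
$$
e_{M,p}(X)\ge c(\log M)^{-1/2}. \tag{9}
$$
If condition (iii) of Lemma 7 holds for level $k$ with constant $\Gamma_k$, then
$$
e_{M,p}(X)\ge c\min\{1/n_k,\ w_k^{1/p}\Gamma_k\}\qquad\text{for }M\le N_k^{n_k-1}. \tag{10}
$$

*Proof.* On $[0,1/16]$, $U$ is a deterministic time change of Brownian motion on $[0,1]$. By [DS], the mean uniform distance from Brownian motion to any set of $M$ paths is at least $c(\log M)^{-1/2}$. This gives (9).

For (10), condition (i) of Lemma 7 holds with $w=w_k$. To check (ii), suppose $S_j\ne\dagger$ and condition on the Brownian past at time $s_j+2h$. Since $JN^{-7}\le|I_k|/4$, we have $\chi(V)=1$ throughout the step.

The coordinate $U$ receives an independent Gaussian increment with standard deviation $N^{-2}$. Its size exceeds $1/J$ with probability at most $1/N$. The variable $N^3U_{s_j+4h}$ is conditionally Gaussian with standard deviation $N$. The periodization of a density differs from $1$ by at most the variation of that density. The fractional part of $N^3U_{s_j+4h}$ is therefore within $1/N$ of uniform in TV. The plateaus miss a set of length at most $2q_jN^{-3}\le2/N$.

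Suppose that the fractional part lies in plateau $\zeta$ and that the increment has size at most $1/J$. While $V$ moves, $U$ is constant, and $V$ increases by exactly $\Delta_{j,\zeta}(V_{s_j})$. For $j\ge n$, this uses $\delta_j/n\le\delta_j/2$, which keeps $V$ in an interval where $\Delta_{j,\zeta}$ is constant. For these $j$, the ratio $\delta_j/\delta_{j+1}$ is a multiple of $Q_{j+1}$. In all cases we obtain $S_{j+1}=G_j(S_j,\zeta)$.

Thus (ii) holds with $\eta=5/N$. Now apply Lemma 7 and (7). ∎

Appending zero coordinates changes nothing in these arguments, so they apply in every dimension $d\ge2$.

To read the final bit, let $\delta^{(k)}$ be the value of $\delta_J$ at level $k$, and put
$$
\Xi_k(v)=\chi_k(v)\sin^2\Big(\frac{\pi(v-v_k)}{2\delta^{(k)}}\Big).
$$
At level $k$ we have $\Xi_k(V_{3/8})=S_J$ whenever $S_J\ne\dagger$.

*Proof of the lower bound in Theorem 2.* For all large $k$, take
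$$
n_k=2^k,\qquad N_k=T_{n_k},\qquad I_k=(\sqrt k,\sqrt{k+1}).
$$
Then $w_k\ge ck^{-1/2}e^{-k/2}\ge c2^{-k}$. On $[3/8,1/2]$ run $dU=\sum_k\Xi_k(V)dt$. The family $(I_k)$ is locally finite, so all coefficients are smooth and bounded. In particular (A) holds.

Condition (iii) holds with $F(u,v)=|u_{1/2}-u_{3/8}|/2$ and $\Gamma_k=1/2$. Given a large $M$, take the least $k$ with $2^k\ge\log^*M$. Then $M\le N_k$, and (10) gives $e_{M,p}\ge c2^{-k}\ge c'/\log^*M$. ∎

## 6. Amplification under the Osgood condition

The next lemma shows that every factor in Lemma 5 can occur.

**Lemma 9.** Let $u_0>0$. There are autonomous planar equations with continuous coefficients and the properties below. They satisfy (O) with $\kappa=0$ and an absolute constant $\ell$, and they leave $\{u=0\}$ invariant. Solutions start at $(u_0,v_0)$, with any $v_0\ge1$.

(a) One has coefficients bounded by an absolute constant, and $\|U\|_p\ge c_p\psi_p(u_0^2)$.

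(b) For $p>2$, one has an absolute linear growth constant, and $\|U\|_p\ge c_p\psi_{p,\gamma}(u_0^2)$ with $\gamma=(p-2)/(3p)$.

The equation in (a) does not depend on $u_0$.

*Proof.* (a) Keep $V$ constant. For $0<u<1$, let the coefficients of $U$ be
$$
b(u)=-u\log^2(1/u),\qquad \sigma(u)=\sqrt2\,u\log(1/u),
$$
and let them vanish elsewhere. They are absolutely continuous. On $(0,1)$,
$$
2b'+(\sigma')^2=2,\qquad 2ub+\sigma^2=0.
$$
The first identity and Cauchy–Schwarz give (O) with $\ell=2$. The second shows that $U^2$ is a local martingale.

Since $\|U\|\ge u_0$, we may assume $u_0\le1/(2e)$. For $u_0<y\le1/e$, let $\tau$ be the hitting time of $y$. The function $G(u)=u^2/\log(1/u)$ is $C^2$ on $[0,1/e]$, and there
$$
0\le G\le u^2,\qquad bG'+\tfrac12\sigma^2G''=2u^2\Big(1+\frac1{\log(1/u)}\Big)\ge2u^2.
$$
Since $\mathbb EU_{t\wedge\tau}^2=u_0^2$, Itô's formula gives
$$
u_0^2\ge\mathbb EG(U_{1\wedge\tau})\ge2\int_0^1\mathbb E[U_t^2;t<\tau]\,dt\ge2\big(u_0^2-y^2\mathbb P(\tau\le1)\big).
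$$
Hence $\mathbb P(\|U\|\ge y)\ge u_0^2/(2y^2)$, and
$$
\mathbb E\|U\|^p\ge u_0^p+\frac p2u_0^2\int_{u_0}^{1/e}y^{p-3}dy\ge c\,\psi_p(u_0^2)^p.
$$

(b) If $u_0>e^{-90}$, use zero coefficients. Otherwise define $\lambda\ge10$ by $\lambda^2-\lambda=\log(1/u_0)$. Put $\mu(u,v)=\min\{u_+,v_+/\lambda^2\}$ and consider
$$
dU=-\tfrac12\lambda^2\mu(U,V)dt+\lambda\mu(U,V)dB,\qquad dV=V\,dB.
$$
Each coefficient is bounded by $|v|$. For two points with difference $(\Delta u,\Delta v)$, the left side of (O) is
$$
\lambda^2\Delta\mu(\Delta\mu-\Delta u)+(\Delta v)^2.
$$
The number $\Delta\mu$ lies in the convex hull of $0$, $\Delta u$ and $\Delta v/\lambda^2$. By convexity, the expression is at most $2(\Delta v)^2+|\Delta u||\Delta v|$. This proves (O).

Until it reaches $V/\lambda^2$, the process $U$ equals $\tilde U_t=u_0e^{\lambda B_t-\lambda^2t}$. Also $V_t=v_0e^{B_t-t/2}$. Under $d\mathbb Q=(\tilde U_1/u_0)^2d\mathbb P$, the process $W_t=B_t-2\lambda t$ is Brownian. On $\{\|W\|\le1/2\}$,
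$$
\begin{aligned}
\log(\lambda^2\tilde U_t/V_t)&\le-(\lambda^2-2\lambda)(1-t)-\lambda+(\lambda-1)W_t+\tfrac12+2\log\lambda\\
&\le-\lambda/2+2\log\lambda<0.
\end{aligned}
$$
On this event, therefore, $U_1=\tilde U_1=e^{\lambda+\lambda W_1}\ge e^{\lambda/2}$. Consequently
$$
\mathbb E\|U\|^p\ge u_0^2e^{(p-2)\lambda/2}\,\mathbb Q(\|W\|\le1/2).
$$
The last probability is an absolute positive constant, and $\lambda/2\ge\frac13\sqrt{\log(1/u_0^2)}$. ∎

*Proof of Theorem 3(b) and (c).*

**The Osgood drift.** Define $f(u)=\rho(u^2)/(2u)$ on $(0,1]$. Extend it by $0$ on $(-\infty,0]$ and by $f(1)$ on $[1,\infty)$. By hypothesis, $f$ is nondecreasing. The Osgood condition forces $f(0+)=0$, so $f$ is continuous.

By concavity of $\rho$, the ratio $f(u)/u$ is nonincreasing on $(0,\infty)$. Hence $f$ is subadditive there. With monotonicity, this gives for all $u>u'$
$$
2(u-u')(f(u)-f(u'))\le2(u-u')f(u-u')\le\rho((u-u')^2). \tag{11}
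$$

**Completing the diffusion.** Take a design with all $I_k\subset(1,2)$, so that $w_k\ge c|I_k|$. At level $k$, on $\{S_J\ne\dagger\}$, we have $|U_{3/8}|\le4$ and $V_{3/8}\ge1$. Continue the diffusion in four stages. We describe their effect on this event.

1. On $[3/8,7/16]$ run $dU=-5\operatorname{sgn}(U)\min\{\sqrt{|U|},1\}dt$. This drift is nonincreasing, and it brings $U$ exactly to $0$.
2. On $[7/16,1/2]$ run $dU=\sum_k\delta^{(k)}\Xi_k(V)dt$. This drift is bounded and Lipschitz with absolute constants. It gives $U_{1/2}=\delta^{(k)}S_J$.
3. On $[1/2,3/4]$ let $dU=\kappa(t)f(U)dt$. While $0<U<1$, the square $U^2$ solves $z'=\kappa\rho(z)$. By (8), $U_{3/4}=u_kS_J$ for a constant $u_k>0$ with $u_k^2\ge\min\{1,\Phi_0(N_k^{-40})\}$.
4. On $[3/4,1]$ run the equation of Lemma 9(a), and put $\psi=\psi_p$. For a design with one level and $p>2$, we may instead run the equation of Lemma 9(b) with $u_0=u_k$, and put $\psi=\psi_{p,\gamma}$.

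The coefficients are continuous. By (11) and Lemma 9, they satisfy (O) with the given $\kappa,\rho$ and an absolute constant $\ell$. Their bound, or their growth constant in the second variant, depends only on $\kappa$ and $\rho$.

Continuity and linear growth give weak existence, (O) gives pathwise uniqueness, and the Yamada–Watanabe theorem gives (A). Thus $X\in\mathcal D_b$ in the first variant and $X\in\mathcal D$ in the second.

Take $F(u,v)=\sup_{t\ge3/4}|u_t|$. By the Markov property at time $3/4$, Lemma 9 and (1), condition (iii) holds with $\Gamma_k=c\,\psi(\Phi(N_k^{-40}))$. Hence
$$
e_{M,p}(X)\ge c\min\big\{1/n_k,\ |I_k|^{1/p}\psi(\Phi(N_k^{-40}))\big\}\qquad\text{for }M\le N_k^{n_k-1}. \tag{12}
$$

**Choosing a level for a given budget.** Let $M$ be large and put $\epsilon=r_\psi(M)/2$. If $\epsilon<120(\log M)^{-1/2}$, then (9) gives $e_{M,p}\ge c\,r_\psi(M)$ for every design. Otherwise set
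$$
N=\lfloor M^{\epsilon/40}\rfloor,\qquad n=\lceil120/\epsilon\rceil .
$$
Then
$$
\log N\ge\frac{\epsilon\log M}{80}\ge\frac{180}\epsilon\ge n\ge\log^*M\ge\log^*N.
$$
So $(n,N)$ is admissible. We also have $N^{n-1}\ge M$, $N^{-40}\ge M^{-\epsilon}$ and $N\ge e^{\sqrt{\log M}}$.

The definition of $r_\psi$ gives $\psi(\Phi(M^{-\epsilon}))\ge r_\psi(M)-\epsilon=\epsilon$. By (12), any design containing a level $(n,N,I)$ therefore satisfies
$$
e_{M,p}(X)\ge c\,|I|^{1/p}r_\psi(M). \tag{13}
$$
A single level with $I=(1,2)$ proves (b).

**One diffusion for all budgets.** Put $M_k=2^{2^k}$ and $I_k=(1+\frac1{k+1},1+\frac1k)$. For each large $k$ not already covered by (9), include the level just constructed for $M_k$. The condition $|I_k|\ge1/N_k$ holds because $N_k\ge e^{\sqrt{\log M_k}}$. By (9) and (13),
$$
e_{M_k,p}(X)\ge ck^{-2/p}r_{\psi_p}(M_k)
$$
for all large $k$.

For $1\le a\le2$, the substitution $\epsilon'=a\epsilon$ and the bound $\log^*(M^2)\le2\log^*M$ show that $r_\psi(M^a)\ge r_\psi(M)/2$. If $M_{k-1}<M\le M_k$, it follows that
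$$
e_{M,p}(X)\ge e_{M_k,p}(X)\ge ck^{-2/p}r_{\psi_p}(M).
$$
Since $k\asymp\log\log M$, this proves (c). ∎

## 7. Proof of Theorem 1

Put $\Lambda=\log M$ and $\bar p=\max\{2,p\}$. Under (F$_\beta$),
$$
r_\psi(M)\le C\inf_{\epsilon\ge\Lambda^{-1/2}}\big[\epsilon+\psi((\epsilon\Lambda)^{-\beta})\big]. \tag{14}
$$
The first term increases with $\epsilon$. By (1), the second decreases up to a constant factor. We can thus evaluate the infimum by balancing the two terms.

- If $\beta>\bar p$, the second term is $o(\Lambda^{-1/2})$ at $\epsilon=\Lambda^{-1/2}$. The infimum has order $\Lambda^{-1/2}$.
- If $\beta\le\bar p$, $p\ne2$ and $\psi=\psi_p$, the terms balance at $\epsilon=\Lambda^{-\beta/(\beta+\bar p)}$.
- If $\beta\le2=p$, they balance, up to constants, at $\epsilon=\Lambda^{-\beta/(\beta+2)}(\log\Lambda)^{1/(\beta+2)}$.
- If $\beta\le p$, $p>2$ and $\psi=\psi_{p,\gamma}$, take $\epsilon=\Lambda^{-\beta/(\beta+p)}e^{\gamma'\sqrt{\log\Lambda}}$. The first term dominates for large $\gamma'$, and the second dominates for small $\gamma'>0$.

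Theorem 3(a) now gives the upper bounds.

For sharpness we use [HY, Lemma 4.9]. It states that, for every $m>0$, there is a bounded nondecreasing concave function $f_m$ on $[0,\infty)$ with these properties: $f_m(0)=0$, $f_m>0$ elsewhere, $\int_{0+}dz/f_m(z)=\infty$, and the time-one map of $\dot z=f_m(z)$ is $z\mapsto(\log(1/z))^{-1/m}$ for small $z>0$.

Take $m=2/\beta$ and $\rho(u)=2\sqrt u\,f_m(\sqrt u)$. The function $f_m$ is an infimum of affine functions with nonnegative coefficients, so $\rho$ is concave. It is also increasing, satisfies the Osgood condition, and has $\rho(u)/\sqrt u$ nondecreasing.

Choose $\kappa$ supported in $[1/2,3/4]$ with integral one. Then $\Phi_0(a)=(\frac12\log(1/a))^{-\beta}$ for small $a$. By (1), $\Phi(a)\asymp(\log(1/a))^{-\beta}$, so (F$_\beta$) holds. The infimum in (14) is $o(1/\log^*M)$, so the two sides of (14) are comparable for these data. Theorem 3(b) gives the worst-case lower bounds, and Theorem 3(a) and (c) give the assertion about a single diffusion. ∎
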